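\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cay}{cay}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hb}{\overline H}
\newcommand{\B}{\mathcal B}
\newcommand{\lift}{\widetilde\rho}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[Classical groups without isotropy]
{Isomorphisms of classical groups over local rings without isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

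\begin{abstract}
We describe the abstract isomorphisms between groups of points of adjoint
group schemes of types $A_\ell,B_\ell,C_\ell,D_\ell$, $\ell\geq5$, over
rings with $1/2$ and many units, such as semilocal rings with infinite
residue fields. The groups may be anisotropic, and the rings may have
nilpotent elements. Every isomorphism comes from an isomorphism of the
total rings of quotients and an isomorphism of group schemes over them.
More generally, a fibrewise dense homomorphism to a classical group over
an arbitrary ring with $1/2$ is standard if and only if it preserves regular
semisimple elements. In particular, the first cohomology of the adjoint
module is the module of derivations of the ring. In place of root
subgroups we use a Yang--Baxter identity for fractional linear
transformations. It gives linear trace equations, and their cubic terms
determine the coefficient homomorphism.
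\end{abstract}

\maketitle

\section{Introduction}

Bunina and Makadiya have determined the automorphisms of twisted Chevalley
groups over local rings with $1/2$ one type at a time, reaching ${}^2E_6$
in \cite{BME6}, and have passed to arbitrary commutative rings in
\cite{BMRings}. Their arguments rest on root subgroups. The present paper
concerns twisted forms that may have no root subgroups at all. We prove
the isomorphism theorem for every adjoint classical group of absolute
rank at least five, isotropic or not, over a class of rings containing
all local rings with $1/2$ and infinite residue field.

The model for such results is the theorem of Borel and Tits \cite{BT} on
isotropic groups over fields. Extending it to rings and to anisotropic
groups is an old problem; see \cite{JWW} and the introduction of
\cite{Gvozdevsky}. Over rings, the split groups are treated in
\cite{Bunina}, and a large class of groups of isotropic rank at least two
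in \cite{Gvozdevsky}. For anisotropic groups over fields there are the
classical results \cite{Dieudonne}, Weisfeiler's theorem for groups split
by a quadratic extension \cite{Weisfeiler}, and superrigidity over global
fields \cite{Margulis}. Homomorphisms of split groups to groups over
nonreduced algebras are studied in \cite{Rapinchuk}. Here we allow
anisotropy and nonreduced coefficient rings together. None of these
results is used in the proof.

\medskip
\noindent\textbf{The groups and the main results.}
Coefficient rings are commutative, with identity and with $2$ invertible.
A nonzero ring $R$ has \emph{many units} if every polynomial in $R[t]$ whose
coefficients generate $R$ takes an invertible value; compare \cite{vdK}.
Semilocal rings with infinite residue fields have this property, and it
passes to products and ultraproducts. We write $Q(R)$ for the total ring
of quotients.

A \emph{classical group} is an adjoint semisimple group scheme of constant
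type $A_\ell$, $B_\ell$, $C_\ell$, or $D_\ell$, with $\ell\geq5$. Here
$\ell$ is the absolute rank; all inner and outer forms are allowed. Let
$G$ and $G'$ be classical groups over $R$ and $S$. A homomorphism
$\rho:G(R)\to G'(S)$ is \emph{standard} if
\[
 \rho=\theta\circ f_*,\qquad f:R\to S,\qquad
 \theta:G\otimes_{R,f}S\xrightarrow{\ \sim\ }G',
\]
where $f$ is a ring homomorphism, $f_*$ is the induced map on points, and
$\theta$ is an isomorphism of group schemes.

\begin{thmA}
Let $G$ and $G'$ be classical groups over rings $R$ and $R'$ with many
units. For every isomorphism of abstract groups
$\varphi:G(R)\to G'(R')$ there are unique isomorphisms
\[
 f:Q(R)\to Q(R'),\qquad
 \theta:G\otimes_{R,f}Q(R')\to G'\otimes_{R'}Q(R')
\]
such that $\varphi=\theta\circ f_*$ on $G(R)$.
\end{thmA}

In particular, $\varphi$ is standard when the rings are Artinian. In
general, $f(\tr\Ad g)=\tr\Ad\varphi(g)$, so $f$ identifies the subrings
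generated by the adjoint traces. It need not identify $R$ with $R'$.
Indeed, for the sum of an odd number $n\geq11$ of squares,
\begin{equation}\label{eq:example}
 \SO_n(\mathbb R[[t]])=\SO_n(\mathbb R((t))).
\end{equation}

Theorem~A follows from a result on homomorphisms. Call a point of a
reductive group scheme \emph{regular} if it is regular semisimple in every
fibre.

\begin{thmB}
Let $G$ be a classical group over a ring $R$ with many units, and $G'$ a
classical group over any ring $S$. A homomorphism $\rho:G(R)\to G'(S)$ is
standard if and only if
\begin{enumerate}
\item its image is Zariski dense in every closed fibre of $G'$, and
\item it takes regular elements to regular elements.
\end{enumerate}
The pair $(f,\theta)$ is then unique.
\end{thmB}

Both conditions involve only the residue fields of $S$. The second cannot
be omitted, since \eqref{eq:example} gives a surjection
$\SO_n(\mathbb R((t)))\to\SO_n(\mathbb R)$.

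\begin{corC}
Let $G$ and $G'$ be classical groups over rings $R$ and $R'$ with many
units.
\begin{enumerate}
\item For every $R$-module $M$,
\[
 H^1\bigl(G(R),\operatorname{Lie}(G)\otimes_RM\bigr)
 \simeq\operatorname{Der}_{\mathbb Z}(R,M).
\]
\item If $G(R)$ and $G'(R')$ are elementarily equivalent, then so are the
rings $Q(R)$ and $Q(R')$.
\end{enumerate}
\end{corC}

We do not treat exceptional types, absolute rank at most four, finite
residue fields, or residue characteristic two.

\medskip
\noindent\textbf{Outline of the proof.}
The group $G$ is a central quotient of a unitary group $U$, on which the
transformations $\mu_s(x)=(x-s)(1-sx)^{-1}$ act birationally. An abstract
homomorphism remembers that $\mu_s(x)$ commutes with $x$. We show that it
remembers $\mu_s$ itself.

\step{1. Derive linear equations.}
An identity links $\mu_s(a)$, $\mu_t(b)$, and $\mu_{st}(ab)$. Taking traces
gives linear equations for the eigenvalues of the image of
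$\mu_{st}(ab)$. By density, the equations remain solvable when the tori
containing the images of $a$ and $b$ approach one another. Their limit
can be computed on $3\times3$ blocks.

\step{2. Recognize the transformations.}
The limit equations show that the image of $\mu_s(x)$ is a fractional
linear function of the image of $x$. We prove this for sufficiently
general pairs over the residue field, and then for all the pairs we need
over the local ring by inverting a $2\times2$ matrix.

\step{3. Recover the coefficients.}
In Cayley coordinates, suitable words in the $\mu_s$ and in left
multiplications are translations. They give an additive map of Lie
algebras and a ring homomorphism. We descend the local results by
uniqueness, following the idea used in \cite{Gvozdevsky,BME6,BMRings}.

\smallskip
The rest of Section~1 sets up the notation and proves the identity.
Section~2 contains the density arguments and states the local result,
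which is proved in Sections~3--5. Section~6 deduces the main theorems.

\subsection{Algebras with involution and split models}

A classical group $G$ over $R$ is the identity component of the
automorphism scheme of an algebra with involution $(A,\sigma)$. The
algebra is Azumaya over $R$ in types $B,C,D$, and over a quadratic
\'etale $R$-algebra in type $A$. Isomorphisms of the groups come from
isomorphisms of the algebras with involution; see \cite{CF} and
\cite[\S26]{KMRT}.

Let $U$ be the identity component of the group scheme $x\sigma(x)=1$, and
put $\mathfrak u=\{v\in A\mid\sigma(v)=-v\}$. Then $G$ is the quotient of
$U$ by its centre. The image of $U(R)$ in $G(R)$ contains the commutator
subgroup. The Cayley transform
\[
 \cay(v)=(1-v)(1+v)^{-1}
\]
identifies a neighbourhood of zero in $\mathfrak u$ with a neighbourhood of
the identity in $U$.

The split forms of $U$ are
\[
 H=\GL_n,\qquad \SO_{2r+1},\qquad \Sp_{2r},\qquad \SO_{2r}.
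\]
We always write $n$ for the size of the matrices and put $r=n$ in type
$A$, so that $r\geq5$. The basis is indexed by $1,\ldots,r$ in type $A$ and
by $\pm1,\ldots,\pm r$ otherwise, with an additional index $0$ in type
$B$. Let $T$ be the diagonal torus, $\mathfrak h$ the Lie algebra, and
$\Hb\subseteq\PGL_n$ the adjoint group. For $x\in T$ we have
$x_{-i}=x_i^{-1}$ and $x_0=1$ whenever these indices occur. A
\emph{triple} consists of three distinct indices, no two of them opposite.
The entries of a regular element of $T$ on a triple have invertible
differences.

An element is regular exactly when its discriminant
$\prod_\alpha(\alpha(x)-1)$, a coefficient of the characteristic polynomial
of $\Ad x-1$ up to sign, is a unit. It then lies in a unique maximal torus.
Over a strictly Henselian ring it is conjugate into $T$, and all points of
$\Hb$ lift to $H$. We call an element \emph{strongly regular} if the
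centralizer of its image in the adjoint group is a maximal torus. This is
an open condition on the fibres. See \cite[Exp.~XIII, XXII]{SGA3} for
these facts.

\subsection{Fractional linear transformations}

For a scalar $s$ and an element $x$ of an associative algebra, put
\[
 \mu_s(x)=(x-s)(1-sx)^{-1}
\]
when $1-sx$ is invertible. Wherever the terms are defined,
\[
 \mu_s(x^{-1})=\mu_s(x)^{-1}=\mu_{1/s}(x),\qquad
 \mu_s\circ\mu_t=\mu_{(s+t)/(1+st)}.
\]
For $x\in U$ we have $x-s=x\sigma(1-sx)$. Hence $\mu_s(x)\in U$; in the
orthogonal case this formula shows that the reduced norm is unchanged.

The following identity is a form of the zero-curvature equation for the
noncommutative Hirota equation of Bobenko and Suris \cite{BS}.

\begin{lemma}[Yang--Baxter identity]\label{lem:YB}
Let $a'=\mu_s(a)$ be invertible, let $b'=\mu_t(b)$, and suppose that
$w=\mu_{st}(ab)$ and $u=\mu_{st}(a'^{-1}b')$ are defined. Then
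\[
 \mu_t(a'^{-1}w)=au.
\]
In particular, $au$ commutes with $a'^{-1}w$. If $a$ and $u$ are
invertible, then
\begin{equation}\label{eq:conjugacy}
 u\,(a'^{-1}w)\,u^{-1}=a'^{-1}\,a^{-1}wa.
\end{equation}
\end{lemma}

\begin{proof}
Represent $x$ by the column $\binom x1$, up to right multiplication by
units. Then $\mu_s$ and left multiplication by $g$ are induced by
\[
 M_s=\begin{pmatrix}1&-s\\-s&1\end{pmatrix},\qquad
 L_g=\begin{pmatrix}g&0\\0&1\end{pmatrix}.
\]
The element $g=a'^{-1}$ commutes with $a$, and $a(g+s)=sg+1$. Therefore
\[
 M_tL_gM_{st}L_a
 =\begin{pmatrix}a(g+st^2)&-t(sg+1)\\-t(sg+1)&st^2g+1\end{pmatrix}
 =L_aM_{st}L_gM_t.
\]
Apply both sides to $\binom b1$.
\end{proof}

Now let $(S,\m)$ be local and let $x,y\in T(S)$ be regular. On each triple
there is a unique $\mu\in\PGL_2(S)$ with $\mu(x_i)=y_i$. If
$\mu(0)\ne\infty$ and $\mu(\infty)\ne0$ modulo $\m$, then
\[
 \mu(\xi)=c\,\frac{\xi-z}{1-p\xi},\qquad c,\ 1-zp\in S^\times,
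\]
and we say that $(x,y)$ \emph{has parameters} $(z,p)$ on this triple.
Rescaling $y$ does not change the parameters, and multiplying $x$ by
$\lambda$ changes them to $(\lambda z,p/\lambda)$. The pair
$(x^{-1},y^{-1})$ has parameters $(p,z)$.

If the triple contains $1$ and $2$, then
\begin{equation}\label{eq:conic}
 z+x_1x_2\,p+(J-x_1-x_2)\,zp=J,\qquad
 J=\frac{x_2y_1-x_1y_2}{y_1-y_2}.
\end{equation}
To see this, define $J$ by the first equation. Then
$(x_1-z)(1-px_2)=(x_1-J)(1-zp)$, and similarly with $1,2$ interchanged.
Thus $y_1/y_2=(x_1-J)/(x_2-J)$.

We call $(x,y)$, and every conjugate pair, \emph{M\"obius} if one
transformation $\mu$ works for all indices. Outside type $A$, a
transformation that works for all nonzero indices commutes with
inversion. If it has parameters, then
\begin{equation}\label{eq:selfdual}
 z=p,\qquad c=\mu(1)=\pm1.
\end{equation}

\section{Preparations over rings with many units}

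We first make precise the sense in which elements of $U(R)$ can be chosen
in general position. We then state the local form of Theorem~B. From now
on, $R$ has many units. The polynomials $t^q-t$ show that all its residue
fields are infinite.

\subsection{Density}

Let $V$ be a finite product of copies of $\mathbb G_a$, $\mathbb G_m$,
$\mathfrak u$, and $U$. An open subscheme of $V$ is \emph{large} if it meets
every fibre over $\operatorname{Spec}R$. The fibres are geometrically
irreducible, so finite intersections of large open subschemes are large.

\begin{lemma}\label{lem:large}
Let $O\subseteq V$ be large.
\begin{enumerate}
\item The set $O(R)$ is nonempty.
\item If $\psi$ is a homomorphism from $V(R)$ onto a dense subgroup of a
smooth affine group over a field, then $\psi(O(R))$ is dense.
\item The set $O(R)$ is dense in every fibre of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
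By the Cayley transform, a large open subscheme of an affine space maps to
$V$, dominantly on each fibre. It is therefore enough to prove (1) and (3)
for affine spaces. In this case $O$ contains a finite union of principal
open sets $g_i\ne0$, where the coefficients of the $g_i$ together generate
$R$. Substitute rapidly increasing powers of one variable for all the
variables of $\sum_iy_ig_i(x)$. The resulting polynomial takes a unit
value, which proves (1).

For (2), suppose that a nonzero regular function $h$ vanishes on
$\psi(O(R))$. Its left translates span a finite-dimensional space. Choose
a finite set $F\subseteq V(R)$ such that no nonzero member of this space
vanishes on $\psi(F)$. By (1), $vF\subseteq O(R)$ for some $v\in V(R)$.
The translate of $h$ by $\psi(v)$ then vanishes on $\psi(F)$, a
contradiction. Finally, (3) follows from (2), because $R/\mathfrak p$ is
infinite for each prime $\mathfrak p$.
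\end{proof}

\begin{lemma}\label{lem:density}
Let $V$ be an affine space or a split reductive group over a local ring
$S$. A regular function vanishing on a set of $S$-points that is dense in
the closed fibre is zero. In particular, such a set has trivial
centralizer if $V$ is an adjoint group.
\end{lemma}

\begin{proof}
The coordinate ring is a free $S$-module, and the function is a
combination of finitely many basis elements. Their evaluation matrix at
suitable points of the set is invertible modulo the maximal ideal, hence
invertible.
\end{proof}

\begin{lemma}\label{lem:classes}
Over an algebraically closed field, the product of the conjugacy classes
of two regular elements $a,b\in T$ is dense in $ab\,[H,H]$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the sum of all root spaces. After translation, the
differential of multiplication at $(a,kbk^{-1})$ has image
$\mathfrak n+\Ad(k)\mathfrak n$. Take $k=\prod_\alpha x_\alpha(\varepsilon)$,
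over the simple roots. The diagonal component of $\Ad(k)e_{-\alpha}$ is
$\varepsilon h_\alpha+O(\varepsilon^2)$. The $h_\alpha$ form a basis of the
diagonal part of $\operatorname{Lie}[H,H]$, so the differential is
surjective for general $\varepsilon$.
\end{proof}

\subsection{Admissible pairs}

Call $x\in U$ \emph{very regular} if, in each geometric fibre, it is
conjugate to a diagonal element on which the roots take pairwise distinct
values different from $1$, and for which $x_ix_j\ne1$ for all $i,j\geq1$.
This is an open condition, and it holds on a dense subset of each coset of
the derived group. Very regular elements are strongly regular. Two
commuting very regular elements therefore have the same centralizer, both
in $U(R)$ and in $G(R)$.

Consider pairs $(s,a)$ in the group $\Gamma=R^\times\times U(R)$. We call
$a'=\mu_s(a)$ the \emph{companion} of the pair. The pair is
\emph{admissible} if $1-s^2$ and $1-sa$ are invertible and
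\[
 a,\qquad a',\qquad aa',\qquad a^{-1}a'
\]
are very regular. Then $(s^{-1},a)$, $(s,a^{-1})$, and $(-s,a')$ are also
admissible, with companions $a'^{-1}$, $a'^{-1}$, and $a$. Admissible pairs
$(s,a)$ and $(t,b)$ are \emph{compatible} if $(st,ab)$ is admissible,
$1-st\,a'^{-1}b'$ is invertible, and $a'^{-1}\mu_{st}(ab)$ is very regular.
These conditions are open, and the next lemma will be used to check that
they are large.

\begin{lemma}\label{lem:admissible}
In each geometric fibre the following statements hold.
\begin{enumerate}
\item If $x$ is very regular, then $t\mapsto\chi(\mu_t(x))$ is nonconstant
for every nontrivial character $\chi$ of its torus. The pair $(t,x)$ is
admissible for all but finitely many $t$.
\item If $(s,a)$ is admissible and $b$, $ab$, $a'^{-1}ab$ are very regular,
then $(s,a)$ and $(t,b)$ are compatible for all but finitely many $t$.
\item If $s(1-s^2)\ne0$, then $(s,x)$ is admissible for general $x$.
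\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $t$, the entry $\mu_t(x_i)$ has a zero at $x_i$ and a pole
at $x_i^{-1}$. These points are pairwise distinct for $i\geq1$, which gives
(1). For (2), use (1) and evaluate the last two compatibility conditions at
$t=0$. For (3), the functions $\mu_s(\xi)$ and $\xi^{\pm1}\mu_s(\xi)$ are
nonconstant, so they induce dominant maps of the torus.
\end{proof}

\subsection{The local statement}

Until the end of Section~5, let $S$ be a strictly Henselian local ring with
maximal ideal $\m$ and residue field $\kappa$. Let $H$ be one of the split
models over $S$. Its type is not assumed to be that of $U$.

\begin{proposition}[Local rigidity]\label{prop:local}
Let $\rho:U(R)\to\Hb(S)$ be a homomorphism such that
\begin{itemize}
\item[(H1)] its image is dense in $\Hb_\kappa$;
\item[(H2)] if $x,y$ are commuting very regular elements and $\rho(x)$ is
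strongly regular, then $\rho(y)$ is regular.
\end{itemize}
Then $\rho$ is the composition of $U(R)\to G(R)$ with a standard
homomorphism.
\end{proposition}

We may assume in addition that
\begin{itemize}
\item[(H3)] either $S$ is a field, or $\rho$ takes all very regular elements
to strongly regular elements.
\end{itemize}
Indeed, the field case applies to $\rho$ modulo $\m$, and its conclusion
implies the second alternative. We assume (H1)--(H3) in Sections~3--5.

A very regular element is \emph{good} if it commutes with a very regular
element whose image is strongly regular. Its centralizer is then mapped
into one maximal torus, and all very regular elements of this centralizer
have regular images. An admissible pair $(s,a)$ is \emph{good} if $a$ is
good. We write $\mathsf a,\mathsf a'$ for lifts of $\rho(a),\rho(a')$ to
$H(S)$, and use the same convention for other letters. We apply the terms
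``M\"obius'' and ``parameters'' to a good pair through
$(\mathsf a,\mathsf a')$.

\section{The trace equations}

We convert \eqref{eq:conjugacy} into linear equations and compute their
limit when two maximal tori come together. The outcome is the scalar
relation of Proposition~\ref{prop:limit}.

\subsection{The scheme of solutions}

A \emph{quadruple} is a point $q=(a,a',b,b')$ of $H^4$ such that
$aa'=a'a$, $bb'=b'b$, and
\[
 X=ab,\qquad Y=a'^{-1}b'
\]
are regular. Let $\mathcal A_X$ and $\mathcal A_Y$ be the commutative matrix
algebras of rank $n$ spanned by their maximal tori. Define bilinear forms on
$\mathcal A_Y\times\mathcal A_X$ by
\[
 \B(y,w)=\tr\bigl(ya'^{-1}(w-a^{-1}wa)\bigr),\qquad
 \B^\vee(y,w)=\tr\bigl(y(w-a^{-1}wa)a'\bigr).
\]
Since $a^{-1}wa=bwb^{-1}$, we have
\begin{equation}\label{eq:trivial}
 \B(1,w)=\B(Y^{-1},w)=\B(y,1)=0.
\end{equation}
Let $q^{-1}$ be the quadruple of inverses. The maps $y\mapsto a'ya'^{-1}$
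and $w\mapsto a^{-1}wa$ identify $-\B^\vee$ with the form $\B$ of $q^{-1}$.
They carry $Y^{-1}$ and $X^{-1}$ to the elements $Y$ and $X$ of $q^{-1}$.

Let $\mathcal S(q)\subseteq\mathbb P(\mathcal A_X)\times\mathbb P(\mathcal A_X)$
be the scheme of pairs $(w,w^*)$ such that
\[
 \B(\,\cdot\,,w)=0,\qquad \B^\vee(\,\cdot\,,w^*)=0,\qquad
 ww^*\ \text{is scalar}.
\]
Outside type $A$ we also require that $w^*$ be proportional to the adjoint
of $w$, whose coordinates are $w_{-i}$. The point $(1,1)$ is
\emph{trivial}. A \emph{solution} is a point $(w,w^{-1})$ with $w$ a regular
element of the torus of $X$.

A geometric fibre of $\mathcal S$ is \emph{rigid} if it is reduced and
consists of the trivial point and at most one other point, which is a
solution. We shall use two properties of any family of such schemes.
\begin{itemize}
\item[(R)] The rigid locus of the base is open. Over this locus, the
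complement of the trivial section is a closed subscheme of the base.
\end{itemize}
Indeed, the family is proper, so it is finite and unramified near a rigid
fibre. There the trivial section is open and closed. Its complement has
fibres of length at most one on a smaller neighbourhood, where it is a
closed immersion by Nakayama's lemma. Its points that are not solutions
form a closed set.

A quadruple over $S$ is \emph{general} if its reduction has the following
properties: $\mathcal S(q)$ is rigid; $X$ and $Y$ are strongly regular and
have distinct eigenvalues; and the form
\[
 \B_c(y,w)=\tr\bigl(ya'^{-1}(w-c\,a^{-1}wa)\bigr)
\]
is nondegenerate for each $c\in\kappa$ with $c^n=1$, $c\ne1$. This is an
open condition.

\begin{lemma}[Product rule]\label{lem:product}
Let $(s,a)$ and $(t,b)$ be compatible good pairs such that
$q=(\mathsf a,\mathsf a',\mathsf b,\mathsf b')$ is general.
\begin{enumerate}
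\item The pair $(st,ab)$ is good, and the image of its companion is a
solution for $q$.
\item Suppose that the two pairs are M\"obius with parameters $(z,p)$ and
$(z',p')$. Put $Z=zz'$, $P=pp'$, and assume that $1-ZP$, $1-PX$, and $X-Z$
are invertible. Then $(st,ab)$ is M\"obius, with parameters $(Z,P)$
relative to the lift $X=\mathsf a\mathsf b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(st,ab)$ is good because $X$ is strongly regular. Let $w,u$ be as
in Lemma~\ref{lem:YB}. Then $\mathsf w$ is a regular element of the torus
of $X$, and $\mathsf u$ lies in the torus of $Y$. By \eqref{eq:conjugacy},
\[
 \mathsf u\,(\mathsf a'^{-1}\mathsf w)\,\mathsf u^{-1}
 =c\,\mathsf a'^{-1}\mathsf a^{-1}\mathsf w\mathsf a,\qquad c^n=1.
\]
Multiplying by $y\in\mathcal A_Y$ and taking traces gives
$\B_c(y,\mathsf w)=0$. If $S$ is a field, this forces $c=1$. In the other
case of (H3), the element $\mathsf a'^{-1}\mathsf w$ is strongly regular.
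Then $\mathsf a\mathsf u$ lies in its torus, and again $c=1$. Inverting the
displayed equality and taking traces gives $\B^\vee(y,\mathsf w^{-1})=0$.
This proves (1).

For (2), put $v=(X-Z)(1-PX)^{-1}$. We claim that $\B(Y^j,v)=0$ for all
$j\geq0$. This is a rational identity with integer coefficients in
$z,p,z',p'$ and the entries of two arbitrary matrices $\mathsf a,\mathsf b$.
It suffices to check it for general complex values. After rescaling the
matrices we may assume $z=p$ and $z'=p'$, and then it follows from
\eqref{eq:conjugacy}. The powers of $Y$ span $\mathcal A_Y$, so
$\B(\,\cdot\,,v)=0$. The same argument for $q^{-1}$ gives
$\B^\vee(\,\cdot\,,v^{-1})=0$. In view of \eqref{eq:selfdual}, the pair
$(v,v^{-1})$ is a point of $\mathcal S(q)$, and its reduction is
nontrivial. By (R), $\mathsf w$ is a scalar multiple of $v$.
\end{proof}

\subsection{The cubic term}

Let $q\in T^4$ be a diagonal quadruple with regular components. Assume that
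$(a,a')$ and $(b,b')$ have parameters $(z_\tau,p_\tau)$ and
$(z'_\tau,p'_\tau)$ on every triple $\tau$. Put
\[
 Z_\tau=z_\tau z'_\tau,\qquad P_\tau=p_\tau p'_\tau,\qquad
 q^k=(a,a',kbk^{-1},kb'k^{-1}).
\]
For diagonal matrices $u,v$, let $D_\tau(u,v)$ be the determinant with rows
$(1,u_i,v_i)$, $i\in\tau$. We take
\[
 k=\cay(-\varepsilon K/2)=1+\varepsilon K+O(\varepsilon^2),\qquad
 K\in\mathfrak h.
\]

\begin{lemma}\label{lem:cubic}
The forms $\B$ and $\B^\vee$ of $q^k$ are divisible by $\varepsilon^3$.
Suppose that every oriented $3$-cycle $\tau=(i,j,l)$ with
$K_{ij}K_{jl}K_{li}\ne0$ is a triple. At $\varepsilon=0$, the form
$\varepsilon^{-3}\B$ is
\begin{equation}\label{eq:cubic}
 \sum_\tau K_{ij}K_{jl}K_{li}\;e_\tau\,
 D_\tau(Y^{-1},y)\,D_\tau\bigl(X,(1-P_\tau X)w\bigr),
\end{equation}
where the $e_\tau$ are units depending only on $q$. The limit of
$-\varepsilon^{-3}\B^\vee$ is given by the same formula for $q^{-1}$.
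\end{lemma}

\begin{proof}
The universal family is smooth over $\mathbb Z[1/2]$, with integral divisor
$\varepsilon=0$. We may therefore work in characteristic zero, assume that
$X$ and $Y$ have distinct eigenvalues, and let $k$ vary in $\GL_n$.

Write $\B$ in the bases of eigenprojections near $k=1$. Its entries are
unchanged when $k$ is multiplied on either side by a diagonal matrix. Hence
they are power series in the $k_{ij}/k_{jj}$, $i\ne j$, in which each
monomial is a product of oriented cycles. The coefficient of a monomial can
be computed in the block formed by its indices. On blocks of size at most
two, $\B$ vanishes by \eqref{eq:trivial}. This proves divisibility and
reduces the formula to the case $n=3$ and
$k=1+\varepsilon(E_{12}+E_{23}+E_{31})$.

For diagonal $u$, put $\hat u=kuk^{-1}$. The leading terms of $\hat u_{12}$
and $\hat u_{21}$ are $\varepsilon(u_2-u_1)$ and $\varepsilon^2(u_2-u_3)$,
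and similarly after cyclic permutations. For diagonal $g,h,u,v$ it follows
that
\begin{align*}
 \tr(g\hat uh\hat v-h\hat ug\hat v)
 &=\sum_{\mathrm{cyc}}(g_1h_2-g_2h_1)
     (\hat u_{12}\hat v_{21}-\hat v_{12}\hat u_{21})\\
 &=-\varepsilon^3D(g,h)D(u,v)+O(\varepsilon^4).
\end{align*}
Let $\B_0$ denote the cubic coefficient. Taking $g=a'^{-1}$, $u=b'$, and
$(h,v)=(a^{\pm1}a'^{-1},b^{\pm1})$, we obtain
\[
 \B_0(Y,X)=\frac{D(a,a')D(b,b')}{\det a'},\qquad
 \B_0(Y,X^{-1})=-\frac{D(a^{-1},a')D(b^{-1},b')}{\det a'}.
\]
Now $a'$ is an affine function of $a^\sharp=a(1-pa)^{-1}$, with invertible
slope. Multiplying the rows of the determinants by $1-pa_i$ gives
\[
 D(a,a^\sharp)=\frac{p\,D(a,a^2)}{\det(1-pa)},\qquad
 D(a^{-1},a^\sharp)=-\frac{D(a,a^2)}{\det a\,\det(1-pa)}.
\]
The same holds for $b$. Thus $\B_0(Y,X^{-1})$ is a unit and
$\B_0(Y,X)=-P\det X\cdot\B_0(Y,X^{-1})$.

The linear form $w\mapsto D(X,(1-PX)w)$ takes the values $0$,
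$-PD(X,X^2)$, and $D(X,X^2)/\det X$ on the basis $1,X,X^{-1}$. So
$\B_0(Y,\,\cdot\,)$ is a unit multiple of it. Finally, by
\eqref{eq:trivial}, $\B_0(y,w)$ depends on $y$ only through $D(Y^{-1},y)$.
\end{proof}

Using the forms divided by $\varepsilon^3$, we extend $\mathcal S(q^k)$ to a
family over an open subscheme of $\mathbb A^1\times\mathfrak h$ containing
$\varepsilon=0$. Denote its fibre at $(0,K)$ by $\mathcal S_0(q,K)$.
Property (R) applies to this family.

\subsection{The limit equations}

We now choose $K$. In type $A$, put $I=\{3,\ldots,r\}$. In the other types,
choose $\nu\in\{3,\ldots,r\}$ such that
\begin{equation}\label{eq:nu}
 X_\nu-X_{-\nu}\quad\text{and}\quad Y_\nu-Y_{-\nu}\quad\text{are units},
\end{equation}
and put $I=\{3,\ldots,r,-\nu\}$, with $0$ added in type $B$. For units
$\delta_j$, called \emph{weights}, set
\[
 K_{12}=1,\qquad K_{2j}=1,\qquad K_{j1}=\delta_j\qquad(j\in I).
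\]
The only other nonzero entries are the entries $K_{-j,-i}$ forced by
$K\in\mathfrak h$. The $3$-cycles are $(1,2,j)$ and, outside type $A$,
$(-2,-1,-j)$, for $j\in I$. On each of them the product of the entries is a
fixed unit times $\delta_j$.

The forms $D_\tau(Y^{-1},\,\cdot\,)$ of these cycles have common kernel
$\langle1,Y^{-1}\rangle$. Indeed, an element of the kernel is an affine
function of $Y^{-1}$ on each of the two families of cycles, and the
families share the indices $\pm\nu$. In types $A,C,D$ there are $n-2$
cycles, so the forms are independent. The linear equations of
$\mathcal S_0(q,K)$ are then
\begin{equation}\label{eq:triangles}
 D_\tau\bigl(X,(1-P_\tau X)w\bigr)=0,\qquad
 D_\tau\bigl(X^{-1},(1-Z_\tau X^{-1})w^*\bigr)=0.
\end{equation}

In type $B$ there are $n-1$ cycles and one relation. It expresses the fact
that two affine functions of $Y^{-1}$ have affine difference at the three
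shared indices $0,\pm\nu$. Thus it involves exactly the six cycles through
these indices, with unit coefficients. Equations \eqref{eq:triangles} still
hold for the other cycles. If the $1-P_\tau X_i$ are units, the remaining
equations for $w$ say that, for some $\lambda$,
\begin{equation}\label{eq:typeB}
 w_j=\ell_j^+(w_1,w_2)+\frac{\lambda c_j^+}{\delta_j}
    =\ell_j^-(w_{-1},w_{-2})+\frac{\lambda c_j^-}{\delta_{-j}}
 \qquad(j=0,\pm\nu).
\end{equation}
Here $w_j=\ell_j^\pm$ is the first equation of \eqref{eq:triangles} for the
cycle through $\pm1,\pm2,j$, and the $c_j^\pm$ are units independent of the
weights.

Call $q$ \emph{nondegenerate} if its reduction satisfies the following open
conditions, in addition to those imposed before Lemma~\ref{lem:cubic}.
\begin{itemize}
\item[(N1)] The elements $1-Z_\tau P_\tau$, $1-P_\tau X_i$, and $X_i-Z_\tau$
are nonzero for all triples $\tau$ and all $i\in\tau$.
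\item[(N2)] The scheme $\mathcal S_0(q,K)$ is rigid for general weights. In
types $C,D$ we require this, together with \eqref{eq:nu}, for some $\nu$.
In type $B$ we require both for every $\nu$.
\end{itemize}

\begin{lemma}\label{lem:diagonal}
Let $a,a'\in T(\kappa)$ be regular, with parameters on all triples. Let
$C\subseteq T_\kappa$ be an irreducible variety on which every root is
nonconstant. Then $(a,a',b,b)$ is nondegenerate for general $b\in C$.
\end{lemma}

\begin{proof}
For general $b$, the elements $b,X,Y$ are regular. Outside type $A$, at
most one coordinate $b_i$, $i\geq1$, is constant on $C$, and none is in
type $B$. This gives \eqref{eq:nu}. Since $Z_\tau=P_\tau=0$, condition (N1)
holds.

In types $A,C,D$, equations \eqref{eq:triangles} give $w=\alpha+\beta X$
and $w^*=\alpha'+\beta'X^{-1}$. The product is scalar exactly when
$\alpha\beta'=\alpha'\beta=0$. These equations define the two reduced points
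$w=1$ and $w=X$.

In type $B$, consider a point with values in a local algebra. We have
$w=\alpha+\beta X$ on the positive indices other than $\nu$, and
$w=\alpha'+\beta'X$ on their negatives. The equations $w_iw_{-i}=w_0^2$ for
these indices give
\[
 \alpha\beta'=\alpha'\beta=0,\qquad \alpha\alpha'+\beta\beta'=w_0^2.
\]
If $\alpha=\beta=0$ in the residue field, then $w_0=0$ there, and
\eqref{eq:typeB} gives $\lambda=0$ and $w=0$. This is impossible, and
likewise for $\alpha',\beta'$. Hence either $\beta=\beta'=0$ or
$\alpha=\alpha'=0$. Now \eqref{eq:typeB} reads
\[
 (\alpha-\alpha')+(\beta-\beta')X_j
 =\lambda\,(c_j^-/\delta_{-j}-c_j^+/\delta_j).
\]
For general weights, comparing $j=0$ with $j=\nu$ gives $\lambda=0$ in
both cases. Again we obtain the two reduced points $w=1$ and $w=X$.
\end{proof}

Write $z_j,p_j,z'_j,p'_j$ for the parameters on the triple $\{1,2,j\}$.

\begin{proposition}[Limit relation]\label{prop:limit}
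Let $q\in T(S)^4$ be nondegenerate.
\begin{enumerate}
\item The quadruple $q^k$ is general whenever the reduction of $k$ lies in
a certain dense open subset of $H_\kappa$.
\item Suppose that $q^k$ has a solution for a set of $k\in H(S)$ that is
dense in $H_\kappa$. Then there is $J\in S$ such that, for $3\leq j\leq r$,
\begin{equation}\label{eq:limit}
 z_jz'_j+X_1X_2\,p_jp'_j+(J-X_1-X_2)\,z_jp_jz'_jp'_j=J.
\end{equation}
In type $B$, this also holds modulo $\m$ for $j=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), rigidity spreads from $\varepsilon=0$ by (R). The conditions on
$X,Y$ follow from Lemma~\ref{lem:classes}. At $k=1$, the form $\B_c$ has
matrix $(1-c)a'^{-1}$.

For (2), choose weights in $S$ with general residues, and a principal open
neighbourhood of $(0,K)$ over which the family is rigid. By (R), the
solutions form a closed subscheme of this neighbourhood. By hypothesis, it
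contains a set of $S$-points that is dense in the closed fibre.
Lemma~\ref{lem:density} shows that it is the whole neighbourhood. Thus
$\mathcal S_0(q,K)$ has a solution $w$ over $S$.

On a cycle $\tau$ satisfying \eqref{eq:triangles}, the elements $w$ and
$w^{-1}$ are fractional linear in $X$, with denominators $1-P_\tau X$ and
$X-Z_\tau$. As $w$ is regular, $(X,w)$ has parameters $(Z_\tau,P_\tau)$ on
$\tau$. Then \eqref{eq:conic} gives \eqref{eq:limit}. This completes the
proof in types $A,C,D$. In type $B$ it applies to $j\ne0,\nu$. By (N1),
any one equation \eqref{eq:limit} determines $J$. Since $r\geq5$, we can
choose $\nu$ different from any two given indices, so the same $J$ works
for $3\leq j\leq r$.

For $j=0$, work over the field generated over $\kappa$ by independent
indeterminate weights. There is a solution over this field, which we
normalize by $w_0=1$. We have just seen that $w_1/w_2\in\kappa$. Equations
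\eqref{eq:typeB} and $w_\nu w_{-\nu}=1$ show that $\lambda/\delta_0$,
$\lambda/\delta_\nu$, and $\lambda/\delta_{-\nu}$ are algebraic over
$\kappa(w_1)$. If $\lambda\ne0$, then so are the two algebraically
independent elements $\delta_0/\delta_{\pm\nu}$, which is impossible. Hence
$\lambda=0$. The first equation of \eqref{eq:triangles} now holds on
$\{1,2,0\}$ and on $\{-1,-2,0\}$. The latter is the second equation on
$\{1,2,0\}$, and the preceding argument applies.
\end{proof}

\section{Recognition of the fractional linear transformations}

We prove that every good pair is M\"obius. Lemma~\ref{lem:diagonal} gives
nondegeneracy only near $b'=b$, and $\rho$ has no continuity that would
bring us there. We therefore let both $b$ and $b'$ move along one curve
$t\mapsto\mu_t(x)$. The closure of their images is then a Cartesian square,
which contains its diagonal.

\subsection{Auxiliary pairs}

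By Lemma~\ref{lem:large}, there is an ultrafilter on $R$ containing $O(R)$
for every large $O\subseteq\mathbb A^1$. Fix one. The phrase ``for almost all
$(t_1,\ldots,t_d)$'' means: for almost all $t_1$, then for almost all
$t_2$, and so on. Since projections are open, every large open subscheme of
$\mathbb A^d$ contains almost all tuples.

Fix a good element $x$; such elements exist by (H1) and
Lemma~\ref{lem:large}. After conjugation, its centralizer is mapped into
the image of $T$. Put $x_t=\mu_t(x)$ and choose lifts $\mathsf x_t\in T(S)$.
Let $C\subseteq T_\kappa$ be the smallest closed subset containing the
reductions of almost all $\mathsf x_t$. It is irreducible and has a dense set
of rational points, so all its powers are integral. By induction on $d$,
every nonempty open subset of $C^d$ contains the reduction of
$(\mathsf x_{t_1},\ldots,\mathsf x_{t_d})$ for almost all tuples.

By Lemma~\ref{lem:admissible}, the \emph{auxiliary pair}
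\[
 \eta(t_1,t_2)=\Bigl(\frac{t_2-t_1}{1-t_1t_2},\ x_{t_1}\Bigr)
\]
is good for almost all $(t_1,t_2)$. Its companion is $x_{t_2}$. Hence
$\mathsf x_{t_1}^{-1}\mathsf x_{t_2}$ is regular, and \emph{every root is
nonconstant on $C$}. Almost all auxiliary pairs have parameters on all
triples, because this open condition holds at regular points of the
diagonal of $C^2$.

To \emph{relabel} a pair of diagonal matrices means to apply one element of
the Weyl group to both.

\begin{lemma}\label{lem:relation}
Let $(s,a)$ be a good pair with parameters on all triples, where $a$
commutes with $x$. For almost all auxiliary pairs $(t,b)$ the following
holds. After any independent relabellings of $(\mathsf a,\mathsf a')$ and
$(\mathsf b,\mathsf b')$, there is $J\in S$ such that
\begin{equation}\label{eq:relation}
 z_jz'_l+X_1X_2\,p_jp'_l+(J-X_1-X_2)\,z_jp_jz'_lp'_l=J
 \qquad(3\leq j,l\leq r).
\end{equation}
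In type $B$, this also holds modulo $\m$ for $j=l=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:diagonal}, all the relabelled quadruples are
nondegenerate for almost all auxiliary pairs. By
Lemma~\ref{lem:admissible}, almost all auxiliary pairs are compatible with
$(s,a)$. The open subscheme of those $k\in U$ for which $(s,a)$ and
$(t,kbk^{-1})$ are compatible then contains the identity, so it is large.
Its points have dense image in $\Hb_\kappa$ by Lemma~\ref{lem:large}.
Proposition~\ref{prop:limit}(1) and Lemma~\ref{lem:product}(1) now verify
the hypothesis of Proposition~\ref{prop:limit}(2). Relabelling merely
translates the set of positions $k$.

Apply \eqref{eq:limit} after permuting the indices $3,\ldots,r$ of the
second pair. The values of $J$ determined by $(j,l)$ and $(j',l')$ agree
whenever $j\ne j'$ and $l\ne l'$. There are at least three indices, so all
these values agree.
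\end{proof}

\subsection{The residue field}

\begin{lemma}\label{lem:residue}
Almost all auxiliary pairs are M\"obius modulo $\m$.
\end{lemma}

\begin{proof}
Take both pairs in Lemma~\ref{lem:relation} to be auxiliary. Then
\eqref{eq:relation} becomes an identity of rational functions of
$(a,a',b,b')\in C^4$. Work in the local ring of $C^4$ at a point $(a,a,b,b)$
with $a,b$ regular. It is a domain, it contains $J$, and all the parameters
lie in its maximal ideal $\mathfrak n$.

Fix $j\ne j'$ in $\{3,\ldots,r\}$, and let $\Delta$ denote the difference of
the values at $j$ and $j'$. Equation \eqref{eq:conic} for $(a,a')$ gives
\[
 \Delta z=e\,\Delta p,\qquad e\equiv-a_1a_2\pmod{\mathfrak n},\qquad
 \Delta(zp)\in\mathfrak n\,\Delta p.
\]
The same holds for $(b,b')$. The alternating sum of \eqref{eq:relation}
over $\{j,j'\}^2$ is
\[
 \Delta z\,\Delta z'+X_1X_2\,\Delta p\,\Delta p'
 +(J-X_1-X_2)\,\Delta(zp)\,\Delta(z'p')=0.
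\]
Its left side is $\Delta p\,\Delta p'$ times an element congruent to the
unit $2X_1X_2$. Since $\Delta p$ and $\Delta p'$ are the same function on two
copies of $C^2$, we conclude that $\Delta p=\Delta z=0$.

Thus the triples $\{1,2,j\}$ and $\{1,2,j'\}$ define the same
transformation, and this remains true after any relabelling. As $r\geq5$,
such steps connect all triples of nonzero indices. In type $B$, the sign $c$
in \eqref{eq:selfdual} is a rational function on the integral variety $C^2$
and equals $1$ on the diagonal. Hence the transformation also works for the
index $0$.
\end{proof}

The next lemma allows us to multiply pairs that are not in general
position. The parameters of a product are taken relative to the product of
the lifts.

\begin{lemma}\label{lem:three}
Assume that almost all auxiliary pairs are M\"obius. Let
$\gamma_1,\gamma_2,\gamma_3$ be good M\"obius pairs having parameters. There
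is another such pair $\delta$ for which
\[
 \gamma_2\delta,\qquad\gamma_3\delta,\qquad\gamma_1\gamma_2\delta
\]
are good and M\"obius, with parameters equal to the coordinatewise products
of the parameters of their factors.
\end{lemma}

\begin{proof}
Let $\eta,\eta'$ be the conjugates of $\eta(t_1,t_2),\eta(t_3,t_4)$ by
$k,k'\in U(R)$, and put $\delta=\eta\eta'$. We want to apply
Lemma~\ref{lem:product}(2) successively to
\[
 (\eta,\eta'),\qquad(\gamma_2,\delta),\qquad(\gamma_3,\delta),\qquad
 (\gamma_1,\gamma_2\delta).
\]

Each of the four compatibility conditions is large on
$\mathbb A^4\times U^2$. For the first, take $k=k'=1$ and use
Lemma~\ref{lem:admissible}. For the others, Lemma~\ref{lem:classes} lets us
make the $U$-component of $\delta$ general in a coset of the derived group.
Varying $t_4$ then changes only the scalar component, and
Lemma~\ref{lem:admissible}(2) applies.

The remaining hypotheses concern the reductions of four quadruples. Compute
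these quadruples successively by the product formula of
Lemma~\ref{lem:product}(2). The hypotheses become open conditions on
$C^4\times\Hb_\kappa^{\,2}$. To see that each is nonempty, restrict to the
product of the two diagonals in $C^2\times C^2$. There the parameters of
$\eta,\eta',\delta$, and $\gamma_2\delta$ vanish, so the invertibility
conditions hold. The first quadruple is general at a general such point,
by Lemma~\ref{lem:diagonal} and Proposition~\ref{prop:limit}(1). Each of the
others has the form $(\mathsf a_i,\mathsf a'_i,e,e)$. By
Lemma~\ref{lem:classes}, $e$ is general in a coset of $[H,H]$. The same two
results apply, with the intersection of this coset and $T$ in place of $C$.

For almost all $(t_1,\ldots,t_4)$ we are left with a large open condition on
$(k,k')$ and a nonempty open condition on its image. By
Lemma~\ref{lem:large}(2), they can be met together.
\end{proof}

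\begin{lemma}\label{lem:units}
If a good pair is M\"obius modulo $\m$, then its residual transformation
takes neither $0$ nor $\infty$ into $\{0,\infty\}$. Thus its parameters
exist and are units.
\end{lemma}

\begin{proof}
We may assume that $S=\kappa$. Suppose that the assertion fails for $(s,a)$.
Replacing $s$ or $a$ by its inverse if necessary, we may assume that the
transformation fixes $\infty$. Then $\gamma_1=(s,a)$ has parameters $(z,0)$,
and $\gamma_2=(s,a^{-1})$ has parameters $(0,z)$. By
Lemmas~\ref{lem:residue} and~\ref{lem:three}, some good pair
$(t,b)=\gamma_1\gamma_2\delta$ is M\"obius with parameters $(0,0)$. Hence
$\rho(b^{-1}b')=1$, although this element must be regular.
\end{proof}

\subsection{Passage to the local ring}

\begin{proposition}[Recognition]\label{prop:mobius}
Every good pair is M\"obius, and its parameters are units.
\end{proposition}

\begin{proof}
\emph{1. Pairs having parameters.}
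Let $(s,a)$ be as in Lemma~\ref{lem:relation}, and choose an auxiliary pair
$(t,b)$. By Lemmas~\ref{lem:residue} and~\ref{lem:units}, we may assume that
its parameters on all triples reduce to the same nonzero values $z',p'$.
Subtract the equations \eqref{eq:relation} for $(j,l)$ and $(j',l)$, using
$\Delta(zp)=z_j\Delta p+p_{j'}\Delta z$. We obtain a homogeneous linear
equation over $S$ in $\Delta z,\Delta p$. Its coefficients reduce to
\[
 z'(1+\lambda p'p_{j'}),\qquad
 p'(\mathsf a_1\mathsf a_2\mathsf b_1\mathsf b_2+\lambda z'z_j),\qquad
 \text{where }\lambda=J-X_1-X_2.
\]
Interchanging the indices $2$ and $3$ in the auxiliary pair gives a second
equation. It has $\mathsf b_3$ in place of $\mathsf b_2$ and another value of
$\lambda$.

The residual determinant of the two equations is $z'p'$ times a rational
function on $C^2$. At a general point of the diagonal, this function is
regular and equals
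\[
 \mathsf a_1\mathsf a_2\mathsf b_1(\mathsf b_3-\mathsf b_2)\ne0.
\]
The determinant is therefore a unit for almost all auxiliary pairs, and
$\Delta z=\Delta p=0$ in $S$. By relabelling, one transformation works for
all nonzero indices.

In type $B$, the same calculation modulo $\m$ applies to the equations for
$(0,0)$ and $(3,3)$. It shows that the sign in \eqref{eq:selfdual} is $1$
modulo $\m$, hence equal to $1$. Thus $(s,a)$ is M\"obius.

\step{2. Arbitrary pairs.}
Let $(s,a)$ be any good pair, and construct the auxiliary pairs from $x=a$.
For almost all $t$, both $(a,x_t)$ and $(a',x_t)$ consist of the element and
the companion of a good pair. We claim that they have parameters on all
triples.

Otherwise, for one of the two pairs and some triple, the residual
transformation $\phi_t$ satisfies $\phi_t(0)=\infty$ for almost all $t$, or
$\phi_t(\infty)=0$ for almost all $t$. The transformation
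$\phi_{t_2}\phi_{t_1}^{-1}$ of an auxiliary pair then fixes $\infty$ or $0$.
This contradicts Lemmas~\ref{lem:residue} and~\ref{lem:units}.

By the first step, $(\mathsf a,\mathsf x_t)$ and $(\mathsf a',\mathsf x_t)$
are M\"obius. So is $(\mathsf a,\mathsf a')$, and Lemma~\ref{lem:units} gives
the last assertion.
\end{proof}

\section{Recovery of the coefficient homomorphism}

The parameters provide a linear lift of $\rho$ that intertwines the
transformations $\mu_s$. From it we construct a semilinear map of Lie
algebras, and this proves Proposition~\ref{prop:local}.

Say that a property holds for \emph{generic} elements of $U(R)$, or of
$\Gamma$, if it holds at all points of some large open subscheme whose
images lie in some nonempty open subset of $\Hb_\kappa$. By
Lemma~\ref{lem:large}, finitely many such properties can be met at once. The
notion is invariant under translations, and generic elements of $\Gamma$
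are good.

\subsection{The linear lift}

\begin{lemma}\label{lem:lift}
There are homomorphisms $\lift:U(R)\to\pm H(S)$ and
$f_0:R^\times\to S^\times$ such that $\lift$ lifts $\rho$ and
\begin{equation}\label{eq:intertwine}
 \lift(\mu_s(x))=\mu_{f_0(s)}(\lift(x))
\end{equation}
for every good pair $(s,x)$. In type $A$, the image of $\lift$ is dense in
$\GL_{n,\kappa}$.
\end{lemma}

\begin{proof}
For a good pair $\gamma=(s,a)$ with parameters $(z,p)$, put
$\Phi(\gamma)=p\,\mathsf a\in\GL_n(S)$. This does not depend on the lift.
Lemma~\ref{lem:three}, with $\gamma_3=\gamma_1\gamma_2$, shows that
$\Phi(\gamma_1\gamma_2)=\Phi(\gamma_1)\Phi(\gamma_2)$ whenever all three
pairs are good.

We extend $\Phi$ to $\Gamma$ by the usual argument for birational
homomorphisms. Put $\Phi(\gamma)=\Phi(\gamma\delta)\Phi(\delta)^{-1}$, where
$\delta$ and $\gamma\delta$ are good. The value does not change when
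$\delta$ is multiplied on the right by a generic element. Hence it is
independent of $\delta$, and the extension is a homomorphism. It covers
$\rho$, so
\[
 \Phi(s,x)=f_0(s)\,\lift(x),
\]
where $\lift(x)=\Phi(1,x)$ and $f_0(s)$ is scalar.

Relative to the lift $\lift(x)$, a good pair $(s,x)$ has $p=f_0(s)$.
Applying this to $(s,x^{-1})$ gives $z=f_0(s)$. Outside type $A$,
comparison with \eqref{eq:selfdual} shows that $\lift(x)\in\pm H(S)$ for
generic $x$, and hence for all $x$.

We now have \eqref{eq:intertwine} up to a scalar factor $c$ on the right.
The reverse pair $(-s,\mu_s(x))$ then has $z=-cf_0(s)$, so
$c=-f_0(-1)=\pm1$. If $f_0(-1)=1$, then $\rho$ kills
$\mu_s(x)\mu_{-s}(x)^{-1}$ for generic $(s,x)$. This element is very regular
and commutes with $x$, contrary to (H2). Thus $c=1$.

In type $A$, the closure of the residual image contains $\SL_n$ by (H1).
If it were smaller than $\GL_n$, the determinant would take finitely many
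values on it. This contradicts \eqref{eq:intertwine}, because
$\det\mu_{f_0(s)}$ is nonconstant on each coset of $\SL_n$.
\end{proof}

In type $A$ we now strengthen the notion of a generic element by allowing
any nonempty open condition on the reduction of $\lift(x)$. This is
possible by Lemma~\ref{lem:large}(2). Call $s\in R$ \emph{admissible} if
$s(1-s^2)$ is a unit. For such $s$, the pair $(s,x)$ is good for generic
$x$, so $1-f_0(s)^2$ is a unit. The maps $\mu_s$ and $\mu_{f_0(s)}$ are
birational automorphisms of the fibres of $U$ and of $\pm H_\kappa$. By
\eqref{eq:intertwine}, any generic property therefore holds for $\mu_s(x)$
when $x$ is generic.

\subsection{Translations}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Work in the ring $E=A\times M_n(S)$, and write $\hat x=(x,\lift(x))$ and
$\hat s=(s,f_0(s))$. Let $\mathcal P\subseteq\GL_2(E)$ be generated by the
matrices $L_{\hat g}$, for $g\in U(R)$, and $M_{\hat s}$, for admissible $s$.
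By the preceding remarks, each element of $\mathcal P$ takes $\hat x$, for
generic $x$, to an element of the form $\hat y$.

\step{1. Construct translations.}
Use the basis $v_-=\binom{-1}1$, $v_+=\binom11$ of the right module $E^2$.
In this basis,
\[
 M_{\hat t}=(1-\hat t)\begin{pmatrix}\lambda_t&0\\0&1\end{pmatrix},\qquad
 \lambda_t=\frac{1+\hat t}{1-\hat t}\in R\times S.
\]
Let $(-s,g)$ be good, with companion $h$. Omitting the hats, we find that
$N=L_h^{-1}M_sL_g$ has the matrix
\[
 \begin{pmatrix}
 1+sg&s(1-g^2)(g+s)^{-1}\\0&(1-s^2)g(g+s)^{-1}
 \end{pmatrix}.
\]
Consequently,
\[
 NM_{\hat t}N^{-1}M_{\hat t}^{-1}
 =\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad
 \xi=\frac{(\lambda_t-1)\hat s}{1-\hat s^2}\,(\hat g-\hat g^{-1}).
\]
Let $\widehat R\subseteq R\times S$ be the subring generated by the
$\lambda_t$, and let $\mathcal N\subseteq E$ be the $\widehat R$-module
generated by these elements $\xi$. Conjugation by $M_{\hat t}$ multiplies
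the upper right entry by $\lambda_t$. Hence the unitriangular matrix of
every element of $\mathcal N$ belongs to $\mathcal P$.

\step{2. Show that $\mathcal N$ and $\widehat R$ are graphs.}
Suppose that $(0,\xi')\in\mathcal N$. The corresponding element of
$\mathcal P$ fixes $x$, so it fixes $\lift(x)$ for generic $x$. We may choose
$x$ with $1+\lift(x)$ invertible. In type $B$, we use here that at least one
of $\lift(x),\lift(y),\lift(xy)$ lies in $H$. Since
\[
 2\binom{\lift(x)}1=v_-(1-\lift(x))+v_+(1+\lift(x)),
\]
it follows that $\xi'=0$. Thus $\mathcal N$ is the graph of an additive map
$\Lambda$.

The second component of a generator $\xi$ is nonzero modulo $\m$. Hence
$(0,c)\in\widehat R$ implies $c=0$. The first component of $\lambda_t$ runs
over all admissible elements, and every element of $R$ is a difference of
two of them. So $\widehat R$ is the graph of a ring homomorphism $f:R\to S$.
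The formula for $\lambda_t$ gives $f(t)=f_0(t)$ for admissible $t$.

Therefore $\Lambda$ is $f$-semilinear, and for generic $g$,
\[
 \Lambda(g-g^{-1})=\lift(g)-\lift(g)^{-1}.
\]
The map $g\mapsto g-g^{-1}$ has differential $2$ at the identity, so its
values on a dense set span the Lie algebra. By Nakayama's lemma, the domain
of $\Lambda$ is $\mathfrak u$, and
\[
 \Lambda_S:\mathfrak u\otimes_{R,f}S\longrightarrow\mathfrak h
\]
is surjective. The set of generators of $\mathcal N$ is stable under
conjugation by each $\hat g$, so
\begin{equation}\label{eq:equivariant}
 \Lambda_S\circ\Ad f_*(g)=\Ad\rho(g)\circ\Lambda_S\qquad(g\in U(R)).
\end{equation}

\step{3. Identify the groups.}
By Lemma~\ref{lem:large}(3), $f_*(U(R))$ is dense in $G\otimes_{R,f}\kappa$.
This group therefore preserves the kernel of $\Lambda_S$ modulo $\m$. By
\eqref{eq:equivariant} and (H1), its action on the quotient gives an isogeny
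onto $\Hb_\kappa$. In characteristic different from two, isogenous classical
groups have the same type. Thus $\mathfrak u$ and $\mathfrak h$ have the same
rank, and $\Lambda_S$ is an isomorphism.

The adjoint actions now realize the split groups $G\otimes_{R,f}S$ and $\Hb$
as closed subgroups of $\GL(\mathfrak h)$. They have a common set of
$S$-points that is dense in both closed fibres. By Lemma~\ref{lem:density},
they coincide. The resulting isomorphism $\theta$ satisfies
$\rho=\theta\circ f_*$.
\end{proof}

\section{Descent and completion}

We first pass from strictly Henselian targets to arbitrary ones. For an
isomorphism, we then verify (H2) at enough primes to apply Theorem~B over
the total ring of quotients.

We begin with a remark. Let $\rho:G(R)\to\Hb(S)$ have dense residual image,
with $S$ strictly Henselian. Its pullback to $U(R)$ satisfies (H1), because
the image of $U(R)$ contains the commutator subgroup. If (H2) also holds,
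then $\rho$ agrees with some $\theta\circ f_*$ on this normal subgroup. For
every $g\in G(R)$, the element $\rho(g)^{-1}\theta(f_*(g))$ centralizes the
image of $U(R)$. It is trivial by Lemma~\ref{lem:density}, so $\rho$ is
standard.

\subsection{Homomorphisms}

\begin{proof}[Proof of Theorem~B]
A standard homomorphism satisfies (1) by Lemma~\ref{lem:large}(3), and it
satisfies (2) because regularity is preserved by base change.

\step{1. Uniqueness.}
Equality can be checked over the strict Henselizations of $S$, so assume
that $S$ is strictly Henselian and $\rho=\theta\circ f_*$. Since $\theta$
comes from an isomorphism of algebras with involution, an admissible pair
$(s,x)$ has parameters $(f(s),f(s))$ for a suitable lift. The product $zp$
is independent of the lift. Thus $\rho$ determines $f(s^2)$ for every
admissible $s$. Given $c\in R$, choose $u$ so that the four elements squared
in
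\[
 2c=(u+c+1)^2-(u+c)^2-(u+1)^2+u^2
\]
are admissible. We see that $\rho$ determines $f$. By
Lemma~\ref{lem:density}, it also determines $\theta$.

\step{2. Existence.}
Assume (1) and (2). To an $S$-algebra $S'$ associate the set of pairs
$(f,\theta)$ over $S'$ that induce the composition $G(R)\to G'(S')$. This
functor is represented by an $S$-algebra $\mathcal O$. Indeed, it is a closed
subscheme of the affine scheme of isomorphisms from $G$ to $G'$ over
$R\otimes_{\mathbb Z}S$. By uniqueness, $S\to\mathcal O$ is an epimorphism of
rings.

Let $S'$ be the strict Henselization of $S$ at a maximal ideal. Then $G'$
splits over $S'$, and (2) implies (H2). By the opening remark, the
epimorphism $S'\to\mathcal O\otimes_SS'$ has a retraction, so it is an
isomorphism. Faithful flatness gives $\mathcal O=S$. Hence $\rho$ is
standard.
\end{proof}

\subsection{Isomorphisms}

A prime is \emph{weakly associated} if it is minimal over the annihilator
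of some element. In any ring, the union of these primes is the set of zero
divisors \cite[Tag~0546]{Stacks}.

\begin{proof}[Proof of Theorem~A]
Let $U'$ and $\mathfrak u'$ correspond to $G'$.

\step{1. Verify the local hypothesis.}
Let $\mathfrak p$ be a weakly associated prime of $R'$, and let $S$ be the
strict Henselization of $R'_{\mathfrak p}$. The map $G(R)\to G'(S)$ has dense
residual image by Lemma~\ref{lem:large}(3). We check (H2).

Let $x,y\in U(R)$ be commuting very regular elements, with images
$x',y'\in G'(R')$. As $\varphi$ is an isomorphism, $x'$ and $y'$ have the
same centralizer in $G'(R')$. Suppose that, over $S$, the element $x'$ is
strongly regular and $y'$ is not regular. Then $y'$ lies in the torus of
$x'$, and its discriminant belongs to $\mathfrak p$. The discriminant is
thus a zero divisor in $R'_{\mathfrak p}$, and hence in $S$. So
$e(\alpha(y')-1)=0$ for some root $\alpha$ and some nonzero $e\in S$. The
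product of $e$ with a root vector for $\alpha$ is fixed by $y'$ but not by
$x'$.

Since $S$ is flat over $R'$, there is $v\in\mathfrak u'$ fixed by $y'$ whose
image over $S$ is not fixed by $x'$. After multiplying $v$ by a unit, we may
assume that $1+v$ is invertible. The image of $\cay(v)$ in $G'(R')$ commutes
with $y'$, and therefore with $x'$. Over $S$, the element $\cay(v)$ then lies
in the maximal torus of $U'$ corresponding to $x'$. So $x'$ fixes $\cay(v)$
and $v$, a contradiction.

Thus $G(R)\to G'(S)$ is standard. For regular $g\in G(R)$, the discriminant
of $\varphi(g)$ therefore lies in no weakly associated prime, and is a unit
of $Q(R')$. Theorem~B gives $\varphi=\theta\circ f_*$ for a unique pair
$(f,\theta)$ with $f:R\to Q(R')$.

\step{2. Extend the coefficient map.}
Let $c\in R$ be a non-zero-divisor, and suppose that $f(c)$ is not a unit.
Then $f(c)e=0$ for some nonzero $e\in R'$. By Lemma~\ref{lem:large}, choose
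$v\in\mathfrak u'$ that is noncentral in every fibre and such that $1+ev$ is
invertible. The image $g'$ of $\cay(ev)$ in $G'(R')$ is nontrivial and
congruent to $1$ modulo $e$.

If $g\in G(R)$ is congruent to $1$ modulo $c$, then $\varphi(g)$ is congruent
to $1$ modulo $f(c)$, so it commutes with $g'$. Hence $\varphi^{-1}(g')$
centralizes the images of all the elements $\cay(cu)$, $u\in\mathfrak u$. By
Lemma~\ref{lem:large}(3), they are dense in every fibre of $G$ over $Q(R)$.
Lemma~\ref{lem:density}, applied over the strict Henselizations of $Q(R)$,
gives $\varphi^{-1}(g')=1$. This is a contradiction.

So $f$ extends to $Q(R)$. The same argument for $\varphi^{-1}$ gives
$f':Q(R')\to Q(R)$. The inclusion $G(R)\to G(Q(R))$ is then standard with
coefficient map $f'f$. Uniqueness gives $f'f=\operatorname{id}$, and
similarly $ff'=\operatorname{id}$.
\end{proof}

\subsection{Derivations and elementary equivalence}

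\begin{proof}[Proof of Corollary~C]
Let $S=R\oplus M$ with $M^2=0$. Cocycles with values in
$\operatorname{Lie}(G)\otimes M$ correspond to homomorphisms $G(R)\to G(S)$
that reduce to the identity. Theorem~B applies to each of them. By
uniqueness, the pair $(f,\theta)$ reduces to the identity, so
$f(c)=(c,\partial c)$ for a derivation $\partial$. The construction is
functorial in $M$, and hence $R$-linear.

Every derivation occurs, because the scheme of isomorphisms from
$G\otimes_{R,f}S$ to $G_S$ is smooth and so the identity lifts. Finally,
$\partial=0$ exactly when the homomorphism is induced by an automorphism of
$G_S$ that is trivial modulo $M$. Since $G$ is adjoint, these automorphisms
are the conjugations by elements of $\operatorname{Lie}(G)\otimes M$. They
correspond to the coboundaries, which proves (1).

For (2), elementarily equivalent groups have isomorphic ultrapowers
\cite{Shelah}. An ultrapower of $R$ has many units, and the formation of
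$G(R)$ and of $Q(R)$ commutes with ultrapowers. By Theorem~A, the rings
$Q(R)$ and $Q(R')$ have isomorphic ultrapowers.
\end{proof}

\end{document}
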